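\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ho}{\hat\omega}
\newcommand{\Otyp}{\Omega_{\rm typ}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\da}{\downarrow}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\ed}[1]{[\![\,#1\,]\!]}

\title[Hydrodynamic limit of simple exclusion processes]
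{A short proof of the hydrodynamic limit of simple exclusion processes
in symmetric random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the simple exclusion process on a stationary ergodic point
process in $\mathbb R^d$, with symmetric random jump rates of possibly
unbounded range. Faggionato proved that, under second moment conditions and
for almost every environment, the empirical measure converges in path space
to the solution of a heat equation, whose diffusion matrix may be degenerate.
We give a short proof of this theorem in its full generality, the
homogenization step included. A maximal inequality, proved on finite graphs,
shows that the empirical measure stays close to its mean. The mean is a
bounded solution of a discrete heat equation, and its limit is identified by
a few summations by parts. Beyond textbook facts, we only quote the pointwise
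ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

In the symmetric simple exclusion process each site holds at most one
particle, and the contents of two sites $x,y$ are exchanged at a rate
$c_{x,y}$. Here the sites form a point process in $\bbR^d$ and the rates are
random too, their joint law being stationary and ergodic. For this model
Faggionato \cite[Theorem~4.1]{F} established a quenched hydrodynamic limit
(HL) in path space. Her theorem requires neither ellipticity nor a bound on
the length of the jumps, and the diffusion matrix $D$ of the limiting heat
equation may be degenerate. Among its applications are random conductance
models, Mott hopping and percolation clusters. Our purpose is to give a short
and complete proof of this result, which we state as Theorem~\ref{teo}.

We first recall how such limits have been derived. Nagy \cite{N} used duality
to reduce the HL at a fixed time to a limit theorem for one random walk, and
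Faggionato \cite{F08} showed that homogenization of the semigroup of the walk
is enough. Convergence in path space has been obtained through tightness,
either by the corrected empirical measure \cite{JL,GJ,J} or by the criterion
of Redig, Saada and Sau \cite{RSS}. All these arguments take as input a strong
form of convergence of the semigroup or of the resolvent. Chiarini, Floreani
and Sau \cite{CFS} obtain this input quickly for models on $\bbZ^d$ where a
quenched invariance principle is known. In the generality of \cite{F} it is
the subject of the separate paper \cite{Fhom}, which develops two-scale
convergence with a cut-off procedure for long jumps. It also requires a
control of the point process at infinity. This was an assumption in
\cite{F,Fhom}, and was later derived from a weighted ergodic theorem in
\cite{Ferg}. Given this input, the proof in \cite{F} goes through Dynkin
martingales of non-local functions, integrability properties of the resolvent
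and Aldous' criterion.

Our proof needs neither the strong convergence nor the tools just listed. We
work with the mean occupation numbers, which lie in $[0,1]$ and for which weak
convergence is sufficient. There are two steps. Lemma~\ref{lem_max} bounds the
distance between the empirical measure and its mean, uniformly in time. It is
proved for finite Markov chains and it replaces the proof of tightness.
Proposition~\ref{prop_hom} says that the rescaled generator of the walk can be
replaced, in the weak sense, by the homogenized one, whenever it acts on
bounded functions and gives bounded functions. Its proof takes about a page
and it replaces the use of \cite{Fhom}. Only compactly supported test
functions appear on the point process, so that no control at infinity is
needed.

Most ingredients have a history. The martingale in Lemma~\ref{lem_max} is the
one behind Nagy's representation \cite{N}. Conservation of mass is used to
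obtain $\ell^1$ estimates in \cite{RSS,CFS}, and the tightness proof in
\cite{CFS} also rests on the small time behavior of the semigroup in $\ell^2$.
The proof of Proposition~\ref{prop_hom} is a discrete form of Tartar's method
of oscillating test functions \cite{MT}, with the stationary correctors of
Kozlov \cite{Ko} and of Papanicolaou and Varadhan \cite{PV}. The Hilbert space
of stationary fields, and the use of irreducibility in place of a Poincar\'e
inequality, are as in \cite{ZP,Fhom}. Our contribution is the reduction of the
theorem to the two statements above, together with their direct proofs.

\smallskip

{\bf Outline of the paper}. Section~\ref{sec_over} introduces the model and
the plan of the proof. The assumptions are listed in Section~\ref{sec_ass} and
the HL is stated in Section~\ref{sec_HL}. We construct the process in
Section~\ref{sec_GC} and prove the maximal inequality in
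Section~\ref{sec_dual}. Section~\ref{sec_typ} defines the typical
environments and Section~\ref{sec_hom} contains the homogenization argument.
The proof of Theorem~\ref{teo} is completed in Section~\ref{sec_proof}.

\section{Overview}\label{sec_over}

The setting is that of \cite{F}. Let $\bbG$ be $\bbR^d$ or $\bbZ^d$, and let
$dg$ be the Lebesgue or the counting measure, respectively. The group $\bbG$
has a jointly measurable action $(\theta_g)_{g\in\bbG}$ on a probability space
$(\Omega,\cF,\cP)$, whose expectation is written $\bbE$. It acts on $\bbR^d$
by $\tau_gx=x+Vg$, where $V$ is an invertible matrix. We put
$\Delta:=V[0,1)^d$ and write $\ell$ for the Lebesgue measure.

An environment $\om\in\Omega$ determines, measurably, a locally finite set
$\ho\subset\bbR^d$ and rates $c_{x,y}(\om)\in[0,\infty)$. The rates are jointly
measurable in $(\om,x,y)$ and vanish unless $x,y$ are distinct points of
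$\ho$. Sums over $x$ or $y$ run over $\ho$ unless otherwise stated. The simple
exclusion process has state space $\{0,1\}^{\ho}$, and on local functions its
generator is
\begin{equation}\label{gen}
\cL F(\eta)=\sum_{\{x,y\}}c_{x,y}\big(F(\eta^{x,y})-F(\eta)\big)\,,
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ interchanged.

A function $b(x,y)$ of two sites is called a \emph{field}. An example is the
displacement $z(x,y):=y-x$, with components $z_1,\dots,z_d$. We set
\[
\nabla u(x,y):=u(y)-u(x)\,,\qquad \dv b(x):=\sum_y c_{x,y}\,b(x,y)\,,\qquad
L:=\dv\nabla\,.
\]
The rescaled operators are $\nabla_\e:=\e^{-1}\nabla$ and $L_\e:=\e^{-2}L$.
Derivatives in $\bbR^d$ are written $\partial_i$.

The plan is the following. Start the process with generator $\e^{-2}\cL$ from
a fixed configuration and let $u_t(x)$ be the mean of $\eta_t(x)$. By
Lemma~\ref{lem_max} it is enough to find the weak limit of $u_t$. Since
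$\partial_tu_t=L_\e u_t$, the function $U=\int_0^tu_s\,ds$ satisfies
$L_\e U=u_t-u_0$. Hence both $U$ and $L_\e U$ are bounded uniformly in $\e$.
Proposition~\ref{prop_hom} then turns this identity into the weak form of the
hydrodynamic equation.

\section{Basic assumptions and homogenized matrix}\label{sec_ass}

\subsection{Basic assumptions}
We keep the labels of \cite{F} and omit the assumptions that we do not use.
{\em
\begin{itemize}
\item[(A1)] The action $(\theta_g)_{g\in\bbG}$ preserves $\cP$ and is ergodic.
\item[(A2)] The intensity $m:=\bbE[\sharp(\ho\cap\Delta)]/\ell(\Delta)$ lies in
$(0,\infty)$.
\item[(A4)] The set of $\om$ such that $\widehat{\theta_g\om}=\tau_{-g}\ho$ and
$c_{x,y}(\theta_g\om)=c_{\tau_gx,\tau_gy}(\om)$ for all $g,x,y$ is measurable
and has probability one.
\item[(A5)] Almost surely, $c_{x,y}=c_{y,x}$ for all $x,y$.
\item[(A6)] Almost surely, the graph on $\ho$ whose edges are the pairs with
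$c_{x,y}>0$ is connected.
\item[(A7)] $\bbE\big[\sum_{x\in\ho\cap\Delta}\sum_yc_{x,y}(1+|y-x|^2)\big]<\infty$.
\end{itemize}}
The set in (A4) is translation invariant, i.e.\ invariant under every
$\theta_g$. From now on we replace $\Omega$ by this set.

\subsection{Palm distribution}
A measurable function $f(\om,x)$, $x\in\ho$, is called \emph{stationary} if
$f(\theta_g\om,x)=f(\om,\tau_gx)$ for all $g\in\bbG$. Stationary fields
$b(\om,x,y)$ are defined in the same way, and $\om$ is usually omitted. We put
\begin{equation}\label{palm}
\bbE_0[f]:=\frac1{m\,\ell(\Delta)}\,\bbE\Big[\sum_{x\in\ho\cap\Delta}f(x)\Big]\,,
\qquad
\nu[b]:=\frac12\,\bbE_0\Big[\sum_yc_{x,y}\,b(x,y)\Big]\,.
\end{equation}
These are the integrals with respect to a probability measure $\cP_0$ on the
invariant sets of pairs $(\om,x)$ and to a measure $\nu$ on the invariant sets
of triples $(\om,x,y)$. Assumption (A7) says that $\nu$ is finite and
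$|z|\in L^2(\nu)$.

A stationary function is specified by its values at $x=0$ if $\bbG=\bbR^d$,
and at $x\in\Delta$ if $\bbG=\bbZ^d$. Under this identification $\cP_0$ is the
Palm distribution used in \cite{F}, so \eqref{palm} covers all the cases
considered there. Since the cells $\tau_k\Delta$, $k\in\bbZ^d$, partition
$\bbR^d$, a stationary property holds $\cP_0$--a.s.\ if and only if,
$\cP$--a.s., it holds at every $x\in\ho$.

The measure $\nu$ is invariant under the exchange of $x$ and $y$. Indeed, for
stationary $b\ge0$, the expected sum of $c_{x,y}b(x,y)$ over
$\Delta\times\tau_k\Delta$ equals the one over $\tau_{-k}\Delta\times\Delta$,
and it remains to sum over $k\in\bbZ^d$ and to use (A5). It follows that
\begin{equation}\label{parts0}
\bbE_0[f\dv b]=-\nu[b\,\nabla f]
\end{equation}
for every bounded stationary $f$ and every antisymmetric $b\in L^1(\nu)$.

\begin{Definition}\label{def_D}
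The \emph{effective homogenized matrix} is the symmetric matrix $D$ given by
\[
a\cdot Da=\inf_f\ \nu\big[(a\cdot z-\nabla f)^2\big]\,,\qquad a\in\bbR^d\,,
\]
where $f$ ranges over the bounded stationary functions. We set
$\cA:=\sum_{i,k}D_{ik}\,\partial_i\partial_k$.
\end{Definition}
This is the variational formula of \cite{F} in the notation \eqref{palm}.

\section{Hydrodynamic limit}\label{sec_HL}

Given $\om$, attach to the unordered pairs $\{x,y\}\subset\ho$ independent
Poisson clocks with rates $c_{x,y}(\om)$. As in \cite{F}, the process is
constructed under the following hypothesis.

\smallskip
\noindent{\bf Assumption (SEP)}. \emph{For almost every $\om$ there is
$t_0(\om)>0$ such that, with probability one, the pairs whose clock rings
during $[0,t_0]$ form a graph with no infinite connected component.}
\smallskip

Let $\cM$ be the space of Radon measures on $\bbR^d$ with the vague topology.
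This topology is induced by the metric
\[
d_\cM(\alpha,\alpha'):=\sum_{n\ge0}2^{-n}
\big(1\wedge|\alpha(\varphi_n)-\alpha'(\varphi_n)|\big)
\]
for a suitable sequence $\varphi_n\in C_c^\infty(\bbR^d)$. The empirical
measure of a configuration $\eta$ is
$\pi^\e[\eta]:=\e^d\sum_x\eta(x)\delta_{\e x}$, and we abbreviate
$\pi^\e_t:=\pi^\e[\eta_t]$. We write $\bbP^\e_{\om,\mathfrak m}$ for the law of
the process with generator $\e^{-2}\cL$ and initial distribution
$\mathfrak m$. Finally $P_tf(x):=E[f(x+B_t)]$, where $B_t$ is a centered
Gaussian vector with covariance matrix $2tD$, possibly degenerate.

\begin{Theorem}\label{teo}
Assume (A1), (A2), (A4),\dots,(A7) and (SEP). There is a translation invariant
measurable set $\Otyp$ of probability one such that, for every $\om\in\Otyp$,
the simple exclusion process is well defined for every initial distribution
and the following holds.

Let $\rho_0:\bbR^d\to[0,\infty)$ be bounded and measurable, and put
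$\rho_t:=P_t\rho_0$. Let $\mathfrak m_\e$, $\e>0$, be probability measures on
$\{0,1\}^{\ho}$ such that
\begin{equation}\label{init}
\lim_{\e\da0}\mathfrak m_\e\Big(\Big|\pi^\e[\eta](\varphi)
-\int\varphi\rho_0\,dx\Big|>\delta\Big)=0
\qquad\forall\,\varphi\in C_c(\bbR^d),\ \delta>0\,.
\end{equation}
Then, for every $T>0$:
\begin{itemize}
\item[(i)] under $\bbP^\e_{\om,\mathfrak m_\e}$ the path
$(\pi^\e_t)_{0\le t\le T}$ converges in probability to
$(\rho_t\,dx)_{0\le t\le T}$ in the Skorohod space $D([0,T],\cM)$, as $\e\da0$;
\item[(ii)] for all $\varphi\in C_c(\bbR^d)$ and $\delta>0$,
\begin{equation}\label{HL}
\lim_{\e\da0}\bbP^\e_{\om,\mathfrak m_\e}\Big(\sup_{0\le t\le T}
\Big|\pi^\e_t(\varphi)-\int\varphi\rho_t\,dx\Big|>\delta\Big)=0\,.
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem~4.1]{F}, where $\rho_0$ takes values in $[0,1]$ and
three more assumptions are made: freeness of the action (A3), separability of
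$L^2(\cP_0)$ (A8), and a condition on the numbers of points in the cells (A9).
That (A9) can be dropped was first shown in \cite{Ferg}. Assumption (SEP)
enters our proof only in Section~\ref{sec_GC}; see \cite{Fgc} for a
construction of the process under a weaker hypothesis.
\end{Remark}

\section{Graphical construction}\label{sec_GC}

In this section and in the next one we fix an environment for which the rates
are symmetric, $c_x:=\sum_yc_{x,y}$ is finite for every $x$, and the property
in (SEP) holds. We write $E$ for the expectation over the clocks.

We use Harris' construction \cite{H}, in which the values at $x$ and $y$ are
exchanged at each ring of $\{x,y\}$. Almost surely no two clocks ring together,
and each site is involved in finitely many rings in a bounded time interval.
To find the value at $x$ at time $t$, start from $(x,t)$ and move backward in
time, crossing a pair whenever its clock rings. During each interval
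$(rt_0,(r+1)t_0]$, $r=0,1,\dots$, this path stays in one component of the graph
of the pairs ringing in that interval. By (SEP) these components are a.s.\
finite. Therefore all the paths issued from $\{x\}\times[0,T]$ stay in a finite
random set $A(x,T)$, and they make finitely many jumps. Given an initial
configuration $\xi$, let $\eta_t(x)$ be the value of $\xi$ at the site reached
at time $0$. This is the process of \cite[Section~7]{F}. Its paths are
c\`adl\`ag. It is Markov because the clocks have independent stationary
increments, and Feller because $\eta_t$ is a continuous function of $\xi$.

For a finite set $\Lambda\subset\ho$, let $\eta^\Lambda$ be the process built
from the clocks of the pairs contained in $\Lambda$. It is a finite Markov
chain on $\{0,1\}^\Lambda$, frozen outside $\Lambda$. By construction,
\begin{equation}\label{finite}
\eta^\Lambda_t(x)=\eta_t(x)\quad\text{for all }t\le T\,,\qquad
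\text{as soon as }\Lambda\supset A(x,T)\,.
\end{equation}
If $F$ is local, the series \eqref{gen} converges absolutely and uniformly,
since $c_x<\infty$. Letting $\Lambda\uparrow\ho$ in Dynkin's formula for
$\eta^\Lambda$, we get by dominated convergence
$EF(\eta_t)-F(\xi)=\int_0^tE\,\cL F(\eta_s)\,ds$. So the generator is given by
\eqref{gen} on local functions. For $F(\eta)=\eta(x)$ we find that
$u_t(x):=E\,\eta_t(x)$ satisfies
\begin{equation}\label{heat}
u_t(x)-u_0(x)=\int_0^tLu_s(x)\,ds\,.
\end{equation}

\section{Duality and a maximal inequality}\label{sec_dual}

Here $(\cdot,\cdot)$ and $\|\cdot\|_p$ refer to the counting measure, and
$\cE(v):=\frac12\sum_{x,y}c_{x,y}(\nabla v)^2$.

\begin{Lemma}\label{lem_max}
Let $v:\ho\to[0,\infty)$ vanish outside a set of $N<\infty$ points. Put
$\kappa:=2\sqrt{N\cE(v)}$ and $Y_t:=(\eta_t,v)$. For every initial
configuration $\xi$, all $s,t,T\ge0$ and every integer $n\ge1$,
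\begin{align}
|EY_t-EY_s|&\le\kappa\sqrt{|t-s|}\,,\label{holder}\\
E\sup_{0\le t\le T}|Y_t-EY_t|&\le\sqrt{2n}\,\|v\|_2+2\kappa\sqrt{T/n}\,.\label{max}
\end{align}
\end{Lemma}

\begin{proof}
Removing pairs can only decrease $\cE(v)$. Hence, by \eqref{finite} and bounded
convergence, we may assume that $\ho$ is finite. Then $Q_t:=e^{tL}$ is a
symmetric stochastic matrix.

Since $(1-e^{-a})^2\le a$ for $a\ge0$, diagonalizing $L$ gives
$\|v-Q_tv\|_2^2\le t\,\cE(v)$. The function $v-Q_tv$ has sum zero, and its
positive part vanishes outside the support of $v$. Thus
\[
\|v-Q_tv\|_1=2\|(v-Q_tv)^+\|_1\le2\sqrt N\,\|v-Q_tv\|_2\le\kappa\sqrt t\,.
\]
As $Q_s$ is a contraction of $\ell^1$, we get
\begin{equation}\label{l1}
\|Q_tv-Q_sv\|_1\le\kappa\sqrt{|t-s|}\,.
\end{equation}

For any function $w$, the exchange at $\{x,y\}$ changes $(\eta,w)$ by
$-\nabla\eta(x,y)\nabla w(x,y)$. This gives the duality relation
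$\cL(\eta,w)=(\eta,Lw)$. Consequently, for fixed $t$,
\[
M^t_s:=(\eta_s,Q_{t-s}v)-(\xi,Q_tv)\,,\qquad0\le s\le t\,,
\]
is a martingale starting at $0$. In particular $EY_t=(\xi,Q_tv)$, and
\eqref{holder} follows from \eqref{l1}. The second moment of $M^t_t$ is the
expected sum of the squared jumps (cf.\ \cite[Appendix~1, Lemma~5.1]{KL}).
Since $|\nabla\eta|\le1$ and $\frac d{ds}\|Q_sv\|_2^2=-2\cE(Q_sv)$,
\[
E\big[(M^t_t)^2\big]\le\int_0^t\cE(Q_sv)\,ds\le\tfrac12\|v\|_2^2\,.
\]
Let $t_k:=kT/n$. By Doob's inequality,
\[
E\Big[\max_{1\le k\le n}\ \sup_{s\le t_k}\,(M^{t_k}_s)^2\Big]
\le\sum_{k=1}^n4E\big[(M^{t_k}_{t_k})^2\big]\le2n\|v\|_2^2\,.
\]
On the other hand, for $s\in[t_{k-1},t_k]$, \eqref{l1} yields
\[
|Y_s-EY_s-M^{t_k}_s|\le\|v-Q_{t_k-s}v\|_1+\|Q_{t_k}v-Q_sv\|_1
\le2\kappa\sqrt{T/n}\,.
\]
The last two bounds imply \eqref{max}.
\end{proof}

\section{Set $\Otyp$ of typical environments}\label{sec_typ}

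We use the pointwise ergodic theorem in the following form (see \cite{T}, or
\cite[Chapter~6]{K} and \cite[Section~12.2]{DV}). Under (A1), if
$F\in L^1(\cP)$ and $B$ is a bounded box with the origin in its interior, then
\begin{equation}\label{tempelman}
\lim_{\e\da0}\e^d\int_\bbG\one_B(\e g)F(\theta_g\om)\,dg=\ell(B)\,\bbE[F]
\qquad\cP\text{--a.s.}
\end{equation}
Its version for stationary functions is well known. We include the derivation.

\begin{Lemma}\label{lem_erg}
If $f\in L^1(\cP_0)$, then for almost every $\om$
\begin{equation}\label{erg}
\lim_{\e\da0}\e^d\sum_x\psi(\e x)f(x)=m\,\bbE_0[f]\int\psi\,dx
\qquad\forall\,\psi\in C_c(\bbR^d)\,.
\end{equation}
\end{Lemma}

\begin{proof}
We may take $f\ge0$. Let $F(\om):=\sum_{x\in\ho\cap\Delta}f(x)$, so that
$F(\theta_g\om)=\sum_{x\in\ho\cap\tau_g\Delta}f(x)$. Almost surely
\eqref{tempelman} holds for all the boxes as above with rational vertices. A
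function in $C_c(\bbR^d)$ is a uniform limit of linear combinations of their
indicators, all supported in one box. Therefore
\[
\e^d\int_\bbG\psi(\e Vg)F(\theta_g\om)\,dg\ \longrightarrow\
\frac{\bbE[F]}{\ell(\Delta)}\int\psi\,dx=m\,\bbE_0[f]\int\psi\,dx\,.
\]
For each $x$ the set $\{g:x\in\tau_g\Delta\}$ has measure one, and on it
$|Vg-x|\le\operatorname{diam}\Delta$. By the uniform continuity of $\psi$, the
left-hand side thus differs from $\e^d\sum_x\psi(\e x)f(x)$ by at most
$o(1)\,\e^d\int_\bbG\one_B(\e g)F(\theta_g\om)\,dg$, with $B$ a large box. This
tends to zero.
\end{proof}

We next construct the first and second order correctors. Bounded
approximations of them are all we need.

\begin{Lemma}\label{lem_corr}
There are antisymmetric stationary fields $j_i\in L^2(\nu)$ and bounded
stationary functions $f_{i,n}$, $q_{ik,n}$, where $1\le i,k\le d$ and $n\ge1$,
such that:
\begin{itemize}
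\item[(a)] $\dv j_i=0$ $\cP_0$--a.s.;
\item[(b)] $r_{i,n}:=z_i-j_i-\nabla f_{i,n}$ tends to $0$ in $L^2(\nu)$ as
$n\to\infty$;
\item[(c)] with $h_{ik}:=\frac12\dv(j_iz_k)$, the function
$R_{ik,n}:=h_{ik}-D_{ik}-Lq_{ik,n}$ tends to $0$ in $L^1(\cP_0)$ as
$n\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $j_i$ be the projection of $z_i$ on the orthogonal complement in $L^2(\nu)$
of $\{\nabla f:f\text{ bounded and stationary}\}$. Then (b) holds for suitable
$f_{i,n}$. Being a limit of antisymmetric fields, $j_i$ has an antisymmetric
version, and (a) follows from \eqref{parts0}. By Definition~\ref{def_D},
$a\cdot Da=\nu[(\sum_ia_ij_i)^2]$. Hence
\[
D_{ik}=\nu[j_ij_k]=\nu[j_iz_k]=\bbE_0[h_{ik}]\,,
\]
and $h_{ik}-D_{ik}$ is an integrable function with mean zero.

By the Hahn--Banach theorem, (c) follows once we show that a bounded stationary
$q$ with $\bbE_0[q\,Lf]=0$ for all bounded stationary $f$ is $\cP_0$--a.s.\
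constant. Taking $f=q$ and using \eqref{parts0} we get $\nu[(\nabla q)^2]=0$.
By (A6), almost surely $q(\om,x)$ does not depend on $x$. Lemma~\ref{lem_erg},
applied to $q$ and to $1$, shows that its value is $\bbE_0[q]$.
\end{proof}

We fix these objects, and give $h_{ik}$ and $Lq_{ik,n}$ the value $0$ where
their series do not converge absolutely. To deal with long jumps we also set
$w_n:=|z|\min\{1,|z|/n\}$. By (A7), $w_n\to0$ in $L^2(\nu)$.

\begin{Definition}\label{def_good}
An environment is \emph{good} if its rates are symmetric, the property in (SEP)
holds, every $\dv j_i$ vanishes on $\ho$, and each of the nonnegative functions
\begin{equation}\label{list}
1\,,\qquad|R_{ik,n}|\,,\qquad\dv(b^2)\ \text{ with }\
b\in\{1,\,|z|,\,w_n,\,j_i,\,r_{i,n}\}
\end{equation}
is finite on $\ho$ and satisfies \eqref{erg}.
\end{Definition}

The list \eqref{list} is countable and contained in $L^1(\cP_0)$. So there is a
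measurable set $\Omega_1$ of good environments with $\cP(\Omega_1)=1$. We define
\[
\Otyp:=\{\om:\ \theta_g\om\in\Omega_1\text{ for $dg$--almost every }g\in\bbG\}\,.
\]
This set is translation invariant. By Fubini's theorem it is measurable and
$\cP(\Otyp)=1$. \emph{Every $\om\in\Otyp$ is good}, because it is a translate of
a good environment and translations preserve Definition~\ref{def_good}. As for
\eqref{erg}, note that a translation moves the measure
$\e^d\sum_xf(x)\delta_{\e x}$ by $O(\e)$, which does not change its vague limit.
In a good environment $c_x=\dv1(x)$ is finite, so Sections~\ref{sec_GC} and
\ref{sec_dual} apply.

\section{Homogenization for bounded functions}\label{sec_hom}

From now on $\om\in\Otyp$ is fixed. For a function $u$ and a field $b$ we write
\[
\st u:=\e^d\sum_xu(x)\,,\qquad\ed b:=\frac{\e^d}2\sum_{x,y}c_{x,y}\,b(x,y)\,.
\]
A test function $\psi$ on $\bbR^d$ is always evaluated at $\e x$, and so becomes
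a function on $\ho$. Inside $\ed{\cdot}$ a subscript indicates the endpoint at
which a function is evaluated: $u_x=u(x)$, $u_y=u(y)$, $\psi_x=\psi(\e x)$.

\begin{Proposition}\label{prop_hom}
Let $U=U^\e$ be functions on $\ho$ such that $\|U\|_\infty$ and
$\|L_\e U\|_\infty$ are bounded uniformly in $\e$. Then, for every
$G\in C_c^\infty(\bbR^d)$,
\[
\lim_{\e\da0}\big(\st{G\,L_\e U}-\st{U\cA G}\big)=0\,.
\]
\end{Proposition}

The proof uses the product rule and summation by parts,
\begin{equation}\label{parts}
\nabla(uv)=u_x\nabla v+v_y\nabla u\,,\qquad\st{v\dv b}=-\ed{b\,\nabla v}\,.
\end{equation}
The second identity holds if $v$ has finite support, $b$ is antisymmetric and
$\sum_yc_{x,y}|b(x,y)|<\infty$ for all $x$.

It also uses two estimates. For a compact set $K\subset\bbR^d$ let
\[
\|b\|_K^2:=\ed{\one_{\{\e x\in K\text{ or }\e y\in K\}}\,b^2}\,.
\]
If $b$ is one of the fields in \eqref{list}, then $b^2$ is symmetric and hence
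$\|b\|_K^2\le\st{\one_K\dv(b^2)}$. By \eqref{erg},
\begin{equation}\label{norm}
\varlimsup_{\e\da0}\|b\|_K^2\le2m\,\ell(K)\,\nu[b^2]\,.
\end{equation}
For $\psi\in C_c^\infty(\bbR^d)$, Taylor's formula gives
$|\nabla_\e\psi|\le C|z|$ and
\[
\Big|\nabla_\e\psi-\sum_kz_k(\partial_k\psi)_x\Big|\le C|z|\min\{1,\e|z|\}
\le Cw_n\qquad\text{if }\e\le1/n\,,
\]
where $C$ depends only on $\psi$. Applying \eqref{norm} and letting
$n\to\infty$, we obtain as $\e\da0$
\begin{equation}\label{taylor}
\ed{(\nabla_\e\psi)^2}=O(1)\,,\qquad
\Big\|\nabla_\e\psi-\sum_kz_k(\partial_k\psi)_x\Big\|_K=o(1)\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_hom}]
We may assume that $|U|\le1$ and $|L_\e U|\le1$. Let $K$ be the support of $G$.
Each sum below involves only pairs with an endpoint in a finite set, and
converges absolutely since the functions in \eqref{list} are finite. In Steps
2--4 only pairs with $\e x\in K$ or $\e y\in K$ contribute, so that the
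Cauchy--Schwarz inequality can be used with $\|\cdot\|_K$.

\smallskip
$\bullet$ \emph{Step 1: $\|\nabla_\e U\|_K=O(1)$}. This is Caccioppoli's
inequality. Take $\zeta\in C_c^\infty(\bbR^d)$ with $\zeta\ge\one_K$ and put
$X:=\ed{\zeta_x^2(\nabla_\e U)^2}<\infty$. By \eqref{parts},
\[
-\st{\zeta^2U\,L_\e U}=\ed{\nabla_\e(\zeta^2U)\,\nabla_\e U}
=X+\ed{U_y(\zeta_x+\zeta_y)\,\nabla_\e\zeta\,\nabla_\e U}\,.
\]
By symmetry, the modulus of the last term is at most
$2\ed{\zeta_x|\nabla_\e\zeta|\,|\nabla_\e U|}$. Hence
\[
X\le\st{\zeta^2}+2X^{1/2}\ed{(\nabla_\e\zeta)^2}^{1/2}\,.
\]
By \eqref{erg} and \eqref{taylor} we get $X=O(1)$, and
$\|\nabla_\e U\|_K^2\le2X$.

\smallskip
$\bullet$ \emph{Step 2: replacement of $z_i$ by $j_i$}. By \eqref{parts},
\eqref{taylor} and Step~1,
\begin{equation}\label{s2}
\st{G\,L_\e U}=-\ed{\nabla_\e G\,\nabla_\e U}
=-\sum_i\ed{(\partial_iG)_x\,z_i\,\nabla_\e U}+o(1)\,.
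\end{equation}
Fix $i$ and put $\psi:=\partial_iG$. If $f$ is a bounded function on $\ho$ not
depending on $\e$, then $\psi_x\nabla f=\nabla(\psi f)-f_y\nabla\psi$ and
therefore
\[
\ed{\psi_x\nabla f\,\nabla_\e U}
=-\e\st{\psi f\,L_\e U}-\e\ed{f_y\nabla_\e\psi\,\nabla_\e U}=O(\e)\,.
\]
Since $z_i-j_i=\nabla f_{i,n}+r_{i,n}$, Step~1 and \eqref{norm} give
\[
\varlimsup_{\e\da0}\big|\ed{\psi_x(z_i-j_i)\nabla_\e U}\big|
\le C\,\nu[r_{i,n}^2]^{1/2}\,,
\]
with $C$ independent of $n$. By Lemma~\ref{lem_corr}(b), we can thus replace
$z_i$ by $j_i$ in \eqref{s2}.

\smallskip
$\bullet$ \emph{Step 3: removal of the gradient from $U$}. Since $\dv j_i=0$,
we have $\ed{j_i\nabla_\e(\psi U)}=0$. By the product rule and the symmetry of
the field $j_i\nabla_\e\psi$,
\[
-\ed{\psi_x\,j_i\nabla_\e U}=\ed{U_y\,j_i\nabla_\e\psi}
=\ed{U_x\,j_i\nabla_\e\psi}\,.
\]
As $\|j_i\|_K=O(1)$, \eqref{taylor} allows us to replace $\nabla_\e\psi$ by
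$\sum_kz_k(\partial_k\psi)_x$ in the last term. The sum over $y$ then produces
$h_{ik}$, and we arrive at
\begin{equation}\label{s3}
\st{G\,L_\e U}=\sum_{i,k}\st{U\,h_{ik}\,\partial_i\partial_kG}+o(1)\,.
\end{equation}

\smallskip
$\bullet$ \emph{Step 4: replacement of $h_{ik}$ by $D_{ik}$}. Put
$\chi:=\partial_i\partial_kG$. If $q$ is a bounded function on $\ho$ not
depending on $\e$, then $\|\nabla q\|_K\le2\|q\|_\infty\|1\|_K=O(1)$. Hence, by
\eqref{parts}, \eqref{taylor} and Step~1,
\[
\st{\chi U\,Lq}
=-\e\ed{\nabla q\,(\chi_x\nabla_\e U+U_y\nabla_\e\chi)}=O(\e)\,.
\]
Since $h_{ik}-D_{ik}=Lq_{ik,n}+R_{ik,n}$ and $|U|\le1$, \eqref{erg} gives
\[
\varlimsup_{\e\da0}\big|\st{\chi U(h_{ik}-D_{ik})}\big|
\le m\,\bbE_0\big[|R_{ik,n}|\big]\int|\chi|\,dx\,.
\]
By Lemma~\ref{lem_corr}(c), we can thus replace $h_{ik}$ by $D_{ik}$ in
\eqref{s3}. This is the claim.
\end{proof}

\section{Proof of Theorem \ref{teo}}\label{sec_proof}

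The set $\Otyp$ and the process were constructed in Sections~\ref{sec_typ} and
\ref{sec_GC}. Item (ii), applied to the functions $\varphi_n$, shows that
$\sup_{t\le T}d_\cM(\pi^\e_t,\rho_t\,dx)\to0$ in probability. This implies Item
(i), since the uniform distance dominates the Skorohod one. It remains to prove
\eqref{HL}, and we may let $\e\da0$ along a fixed sequence.

\subsection{Deterministic initial configurations}\label{sec_det}
Suppose that the process with generator $\e^{-2}\cL$ starts at a configuration
$\xi^\e$, where $\pi^\e[\xi^\e]\to\rho_0\,dx$ in $\cM$. Let
$u^\e_t(x):=E\,\eta_t(x)$ and let $\alpha^\e_t:=E\,\pi^\e_t$ be the mean
empirical measure. By \eqref{erg},
\begin{equation}\label{mass}
\pi^\e_t,\ \alpha^\e_t\ \le\ \mu^\e:=\e^d\sum_x\delta_{\e x}\,,\qquad
\mu^\e\to m\,dx\ \text{ in }\cM\,.
\end{equation}

\smallskip
$\bullet$ \emph{Step 1: reduction to the mean}. Let $0\le G\in C_c^\infty(\bbR^d)$.
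We apply Lemma~\ref{lem_max} with the rates $\e^{-2}c_{x,y}$ and with
$v(x)=\e^dG(\e x)$, so that $Y_t=\pi^\e_t(G)$. By \eqref{mass} and
\eqref{taylor},
\[
N=O(\e^{-d})\,,\qquad\|v\|_2^2=O(\e^d)\,,\qquad
\cE(v)=\e^d\ed{(\nabla_\e G)^2}=O(\e^d)\,.
\]
Thus $\kappa=O(1)$. Choosing $n=\lceil\e^{-d/2}\rceil$ we get, with $C$
independent of $\e$,
\begin{align}
|\alpha^\e_t(G)-\alpha^\e_s(G)|&\le C\sqrt{|t-s|}\,,\label{equi}\\
E\sup_{t\le T}|\pi^\e_t(G)-\alpha^\e_t(G)|&\le C\e^{d/4}\,.\label{conc}
\end{align}
Both bounds extend to any $G\in C_c^\infty(\bbR^d)$, which is a difference of
two nonnegative functions of the same class.

\smallskip
$\bullet$ \emph{Step 2: limit points of the mean}. By \eqref{mass} the measures
$\alpha^\e_t$ lie in a compact subset of $\cM$. By \eqref{equi} and the
Arzel\`a--Ascoli theorem, the paths $\alpha^\e$ are relatively compact in
$C([0,T],\cM)$. Let $\alpha$ be a limit point. Then $\alpha_0=\rho_0\,dx$ and
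$\alpha_t\le m\,dx$.

Fix $t\le T$ and put $U:=\int_0^tu^\e_s\,ds$. We have $0\le U\le T$, and
$L_\e U=u^\e_t-u^\e_0\in[-1,1]$ by \eqref{heat}. Moreover
\[
\st{G\,L_\e U}=\alpha^\e_t(G)-\alpha^\e_0(G)\,,\qquad
\st{U\cA G}=\int_0^t\alpha^\e_s(\cA G)\,ds\,.
\]
Proposition~\ref{prop_hom} therefore gives, for all $G\in C_c^\infty(\bbR^d)$,
\begin{equation}\label{weak}
\alpha_t(G)-\alpha_0(G)=\int_0^t\alpha_s(\cA G)\,ds\,.
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: identification of $\alpha$}. We have
$|\alpha_s(H)|\le m\|H\|_{L^1}$. Hence $s\mapsto\alpha_s(H)$ is continuous for
every $H\in L^1(\bbR^d)$, and \eqref{weak} extends to Schwartz functions. Fix
$t\le T$ and $G\in C_c^\infty(\bbR^d)$, and let $H_s:=P_{t-s}G$ for
$0\le s\le t$. The Fourier transform of $H_s$ is $e^{-(t-s)p\cdot Dp}\hat G(p)$.
So, whether or not $D$ is degenerate, $s\mapsto H_s$ is a differentiable path in
the Schwartz space, with derivative $-\cA H_s$. As $s'\to s$,
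\[
\frac{\alpha_{s'}(H_{s'})-\alpha_s(H_s)}{s'-s}
=\alpha_{s'}\Big(\frac{H_{s'}-H_s}{s'-s}\Big)
+\frac{\alpha_{s'}(H_s)-\alpha_s(H_s)}{s'-s}
\]
converges to $-\alpha_s(\cA H_s)+\alpha_s(\cA H_s)=0$. It follows that
\[
\alpha_t(G)=\alpha_0(P_tG)=\int\rho_0\,P_tG\,dx=\int G\rho_t\,dx\,.
\]

The limit point is thus unique, and $\alpha^\e_t(G)\to\int G\rho_t\,dx$. By
\eqref{equi} the convergence is uniform on $[0,T]$. Together with \eqref{conc}
this proves \eqref{HL} for $\varphi\in C_c^\infty(\bbR^d)$. A general
$\varphi\in C_c(\bbR^d)$ is a uniform limit of smooth functions supported in a
fixed ball. The masses given to this ball by $\pi^\e_t$ and by $\rho_t\,dx$ are
uniformly bounded, by \eqref{mass} and the boundedness of $\rho_0$. Hence
\eqref{HL} holds for $\varphi$ as well.

\subsection{Random initial configurations}
Let $\Psi_\e(\xi)$ be the probability in \eqref{HL} when the process starts at
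$\xi$. By \eqref{init} there are numbers $\gamma_\e\to0$ such that the sets
\[
\Xi_\e:=\big\{\xi:\ d_\cM(\pi^\e[\xi],\rho_0\,dx)\le\gamma_\e\big\}
\]
satisfy $\mathfrak m_\e(\Xi_\e)\to1$. By Section~\ref{sec_det},
$\Psi_\e(\xi^\e)\to0$ for every choice of $\xi^\e\in\Xi_\e$, that is,
$\sup_{\Xi_\e}\Psi_\e\to0$. The probability in \eqref{HL} equals
\[
\int\Psi_\e\,d\mathfrak m_\e\le\sup_{\Xi_\e}\Psi_\e+1-\mathfrak m_\e(\Xi_\e)\,,
\]
which tends to zero. The proof of Theorem~\ref{teo} is complete. \qed

\end{document}
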